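\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sdp}{SDP}
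\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\pvcsp}{PVCSP}

\begin{document}

\title{Block symmetry without a common partition:\\ a sharp tractability threshold for promise VCSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Viola and \v{Z}ivn\'y proved that a promise valued CSP is tractable if it has fractional polymorphisms whose operations are symmetric within arbitrarily large blocks, where all operations of one fractional polymorphism use the same blocks. We allow every operation its own blocks. For finite templates, we show that $2^{o(L)}$ blocks of size at least $L$ still give a polynomial-time algorithm, with arbitrary arities and hard constraints. This bound is optimal: for every $c>0$, there is an NP-hard template with $\lceil 2^{cL}\rceil$ blocks of size $L$ for all $L$. More generally, we determine exactly which families of block sizes guarantee tractability, unless $\mathrm P=\mathrm{NP}$. The algorithm extends to infinite target domains under two conditions on the costs, neither of which can be dropped.
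\end{abstract}

\section{Introduction}

\paragraph{Promise valued constraint satisfaction}
A promise valued constraint satisfaction problem (PVCSP) has two interpretations, $\Delta$ and $\Gamma$, of the same cost function symbols. Given a sum of cost functions and a threshold, one has to tell whether the threshold can be met in $\Delta$ or cannot be met even in $\Gamma$. Costs may be infinite, so the framework contains promise CSPs as well as approximation problems with hard constraints. Its algebraic theory is developed in~\cite{BBKVZ}.

\paragraph{Linear and affine relaxations}
The combination of the basic linear programming relaxation (BLP) with the affine integer programming relaxation (AIP) solves a finite promise CSP precisely when there are block-symmetric polymorphisms with arbitrarily large blocks~\cite{BGWZ}. The main theorem of Viola and \v{Z}ivn\'y~\cite{VZ} carries the algorithmic direction over to PVCSPs. It says that BLP+AIP solves $\pvcsp(\Delta,\Gamma)$, for finite $\Delta$, if for every $L$ there is a promise fractional polymorphism all of whose operations are symmetric within two fixed blocks of sizes $L+1$ and $L$. They remark that any number of large blocks will do, provided that the operations share the partition. See~\cite{BB} for further results on linear relaxations of PVCSPs.

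Sharing the partition is a strong requirement. Hyperplane rounding for Max-Cut and choosing a random solution of a linear system both correspond to distributions on operations with two large symmetric blocks. In both cases the blocks are random.

\paragraph{Semidefinite relaxations}
When all costs are finite, Raghavendra's theorem~\cite{Rag} can be read as saying that distributions on operations with small influences round the basic semidefinite program (SDP)~\cite{BR}. That analysis adds noise to the local distributions, which hard constraints do not tolerate. For satisfiable Max-CSPs, Bhangale, Khot, and Minzer~\cite{BKM} introduced a hybrid algorithm in which an SDP and a system of equations over an Abelian group repeatedly prune each other. They match it with a dictatorship test for a class of ternary predicates. Related algorithms are the combination of SDP and AIP in~\cite{CZ}, the singleton algorithms in~\cite{Zhuk}, and a combination of SDP and singleton AIP due to Chan and Ng (see the discussion in~\cite{NVZ}).

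\subsection{Contributions}

We determine what remains of the theorem of Viola and \v{Z}ivn\'y when every operation has its own partition. Call a partition into blocks $B_1,\dots,B_k$ \emph{$\eps$-coarse} if
\[
\sum_{b=1}^k e^{-\eps|B_b|}\le\eps .
\]
Our main result (Theorem~\ref{thm:main}) is that a finite template is tractable if, for every $\eps>0$, it has a promise fractional polymorphism each of whose operations is symmetric within the blocks of some $\eps$-coarse partition. The defining inequality may fail by $\eps$, and the input weights are arbitrary. The structure $\Gamma$ may be infinite if its costs are bounded below and its optima are attained. The same algorithm also solves every template covered by the main theorem of~\cite{VZ}, and it can be combined with sampling (Corollary~\ref{cor:sampling}).

Coarseness is exactly the right condition on block sizes. For every $\eps>0$, a single finite NP-hard template has promise fractional polymorphisms with every list of block sizes that is not $\eps$-coarse (Theorem~\ref{thm:hard}). In particular, large blocks alone do not imply tractability unless $\mathrm P=\mathrm{NP}$. Each of the two conditions on an infinite $\Gamma$ is needed already for blocks of sizes $L+1$ and $L$ (Proposition~\ref{prop:infinite}).

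The appendices compare the new condition with the two standard relaxations. For finite templates, the condition of~\cite{VZ} is necessary for BLP+AIP (Proposition~\ref{prop:blp}), so going beyond it requires a different algorithm. Our condition holds for every finite template with finite costs that the basic SDP solves (Proposition~\ref{prop:sdp}). Under the Unique Games Conjecture, it therefore marks the boundary of tractability for approximating Max-CSPs.

\paragraph{Techniques}
The algorithm is built from known ingredients: mutual pruning as in~\cite{BKM}, singleton AIP, facial reduction~\cite{BW}, and the use of Diophantine approximation with the ellipsoid method~\cite{GLS}. The main step of the analysis is Lemma~\ref{lem:glue}. It says that the histograms of $L$ independent samples from the local distributions are, up to an error $e^{-\Omega(L)}$, marginals of one global distribution. The connection between semidefinite conditions and the Gaussian limit of such histograms is known in physics as macroscopic locality~\cite{NW}. We need the histograms exactly, including their residues, and we need exponential accuracy. The Fourier estimates that we use resemble those for convolution powers of signed measures~\cite{DS}.

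\section{Preliminaries}

We write $\N=\{0,1,\dots\}$ and $[m]=\{1,\dots,m\}$. For a statement $P$, the expression $[P]$ is $1$ if $P$ holds and $0$ otherwise. The Euclidean norm is $|\cdot|$, and $e_t$ is the unit vector with index $t$. The \emph{histogram} of a sequence over a finite set $T$ is the vector in $\N^T$ that counts the occurrences of each element. For a distribution $\mu$ on $T$, we denote by $\Mult_{L,\mu}$ the law of the histogram of $L$ independent samples from $\mu$.

\subsection{Promise VCSPs}

All signatures are finite. A \emph{valued structure} $\Delta$ with domain $D$ interprets each $r$-ary symbol $f$ as a function $f^\Delta\colon D^r\to\Q\cup\{+\infty\}$. The set of tuples of finite cost is $\dom(f^\Delta)$. Throughout, $\Gamma$ is a valued structure with the same signature and with domain $C$. It is \emph{bounded below} if all its cost functions are.

An \emph{instance} consists of a finite set $V$ of variables, a sum $\phi=\sum_{j\in J}f_j(x^j)$ in which each $x^j$ is a tuple of variables, and a threshold $u\in\Q$. The problem $\pvcsp(\Delta,\Gamma)$ is to answer \textsc{yes} if $\phi^\Delta(s)\le u$ for some $s\colon V\to D$, and \textsc{no} if $\phi^\Gamma(s)>u$ for all $s\colon V\to C$. We say that $\Gamma$ \emph{attains its optima} if every $\phi^\Gamma$ has a minimum. Finite structures, and structures with values in $\N\cup\{+\infty\}$, are bounded below and attain their optima.

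\subsection{Fractional Polymorphisms}

An $m$-ary \emph{$\eps$-approximate promise fractional polymorphism} of $(\Delta,\Gamma)$ consists of a distribution $\omega_I$ on $[m]$ and a countably supported distribution $\omega_O$ on operations $g\colon D^m\to C$ such that
\begin{equation}\label{eq:fpol}
\Ex_{g\sim\omega_O}\, f^\Gamma(g(t^1,\dots,t^m))\le\sum_{i=1}^m\omega_I(i)f^\Delta(t^i)+\eps
\end{equation}
for all symbols $f$ and all $t^1,\dots,t^m\in\dom(f^\Delta)$. The expectation is required to be well defined. We view the $t^i$ as the columns of a matrix and apply $g$ to its rows. If $\eps=0$, we speak of a \emph{promise fractional polymorphism}, and if also $m=1$, of a \emph{fractional homomorphism}. The pair $(\Delta,\Gamma)$ is a \emph{template} if it has a fractional homomorphism. It is \emph{finite} if both domains are. In all our constructions, $\omega_I$ is uniform.

\subsection{Block-Symmetric Maps}

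An operation is \emph{symmetric within} a partition $B_1\cup\dots\cup B_k=[m]$ if its value depends only on the histograms of its arguments in the blocks $B_1,\dots,B_k$.

\begin{definition}
A \emph{shape} is a nonempty finite list $(L_1,\dots,L_k)$ of positive integers. An operation \emph{has} this shape if it is symmetric within some partition with block sizes $L_1,\dots,L_k$. The shape is \emph{$\eps$-coarse} if $\sum_be^{-\eps L_b}\le\eps$. A template is \emph{coarsely symmetric} if, for every $\eps>0$, it has an $\eps$-approximate promise fractional polymorphism each of whose operations has an $\eps$-coarse shape.
\end{definition}

For every fixed $\eps>0$, shapes with $2^{o(L)}$ entries, all at least $L$, are $\eps$-coarse once $L$ is large.

\begin{example}\label{ex:cut}
Let $C=D=\{\pm1\}$, $f^\Gamma(x,y)=-[x\ne y]$, and $f^\Delta=0.878f^\Gamma$. For odd $m$ and uniformly random signs $s_1,\dots,s_m$, put $g(x)=\sgn\sum_is_ix_i$. Consider two rows that differ in $pm$ places. By the central limit theorem, they receive different values with probability $\arccos(1-2p)/\pi+o(1)$, uniformly in $p$. This is at least $0.878p-o(1)$~\cite{GW}. The operation is symmetric within the two sign classes, and conditioning on both having size at least $m/3$ changes expectations by $o(1)$. So the template is coarsely symmetric. BLP+AIP does not solve it: it accepts a triangle with $u=-5/2$, although the optimum in $\Gamma$ is $-2$.
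\end{example}

\begin{example}
Let $C=D=\{0,1\}$. Take ternary linear equations modulo $2$ as hard constraints in both structures, and add $f^\Gamma(x)=-x$ and $f^\Delta(x)=-x/2$. This is the $2$-approximation of affine Max-Ones~\cite{KSTW}. The parity of a uniformly random odd-size set $B\subseteq[m]$ of arguments preserves the equations. On every nonzero row it equals $1$ with probability at least $1/2$. Conditioning on $m/3\le|B|\le2m/3$ shows that the template is coarsely symmetric.
\end{example}

\section{The Combined SDP and AIP Relaxation for PVCSPs}

Let $\Delta$ be finite and fix an instance $(V,\phi,u)$. We first express the instance by linear equations in $0/1$ variables. Let $R$ be a common denominator of $u$ and the finite costs in $\Delta$. Let $n$ be the least positive integer with
\[
2^n>R\Big(|u|+\sum_{j\in J}\ \sum_{t\in\dom(f_j^\Delta)}|f_j^\Delta(t)|\Big).
\]
There are three kinds of \emph{sites}, each with a set of labels: the variables $x\in V$, with $T_x=D$; the terms $j\in J$, with $T_j=\dom(f_j^\Delta)$; and slack bits $y_0,\dots,y_{n-1}$, with labels $\{0,1\}$. Let $E$ be the set of pairs $(j,t)$ of a site and one of its labels, and let $N=|E|$. For $z\in\R^E$, we write $z_j=\pi_jz\in\R^{T_j}$ for its restriction to site $j$.

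Let $U_0$ be the space of those $z\in\R^E$ for which $\sigma(z):=\sum_tz_j(t)$ is the same for all sites $j$, and
\begin{align}
\sum_{t\in T_j:\,t_\ell=a}z_j(t)&=z_{x^j_\ell}(a)\qquad\text{for all $j\in J$, positions $\ell$, and $a\in D$,}\label{eq:marg}\\
\sum_{j\in J}\sum_{t\in T_j}f_j^\Delta(t)z_j(t)+\frac1R\sum_{i<n}2^iz_{y_i}(1)&=u\,\sigma(z).\label{eq:cost}
\end{align}
The set $S=\{z\in U_0\cap\{0,1\}^E:\sigma(z)=1\}$ is nonempty if and only if $\min\phi^\Delta\le u$.

For a subspace $U\subseteq U_0$, let $\Sym(U)$ be the space of symmetric $E\times E$ matrices with all columns in $U$. Put
\[
\M(U)=\{M\in\Sym(U): M_{(j,t),(j,t')}=0\text{ for all sites $j$ and all }t\ne t'\}.
\]
For $M\in\M(U)$, the sum of the columns belonging to a site does not depend on the site, because the rows lie in $U_0$. This sum is therefore the diagonal of $M$, and so $\diag M\in U$. If $z\in S\cap U$, then $zz^\top\in\M(U)$ and $\diag(zz^\top)=z$. A coordinate in $E$ is \emph{active} if it does not vanish identically on $U$.

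\begin{definition}
A nonzero subspace $U\subseteq U_0$, defined by rational equations, is \emph{stable} if the following hold.
\begin{itemize}
\item[(S1)] For every active $(j,t)$ there is $z\in U\cap\Z^E$ with $z_j=e_t$.
\item[(S2)] The map $\diag\colon\M(U)\to U$ is onto.
\item[(S3)] Some $M\in\M(U)$ is positive definite on $U$.
\end{itemize}
\end{definition}

Algorithm~\ref{alg} searches for a stable subspace that contains $S$. Its two subroutines are given in Lemmas~\ref{lem:cut} and~\ref{lem:sdp}.

\begin{algorithm}[tbh]
\DontPrintSemicolon
\KwIn{an instance $(V,\phi,u)$ and the tables of $\Delta$}
$U:=U_0$\;
\While{$U\ne\{0\}$}{
 \uIf{\textup{(S1)} fails for an active $(j,t)$}{$p:=e_{(j,t)}$\;}
 \uElseIf{\textup{(S2)} fails}{
  compute $a\in U$ orthogonal to $\diag\M(U)$ with $\|a\|_\infty=1$\;
  obtain $p$ from $a$ by Lemma~\ref{lem:cut}\;}
 \uElseIf{the procedure of Lemma~\ref{lem:sdp} returns a vector $a$}{obtain $p$ from $a$ by Lemma~\ref{lem:cut}\;}
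 \Else{\Return \textsc{yes}\;}
 $U:=U\cap p^\perp$\;
}
\Return \textsc{no}\;
\caption{The combined SDP and AIP algorithm}\label{alg}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $(\Delta,\Gamma)$ be a template with $\Delta$ finite. Algorithm~\ref{alg} runs in deterministic polynomial time, and it returns \textsc{yes} whenever $\min\phi^\Delta\le u$.
\begin{itemize}
\item[(a)] Suppose that the template is coarsely symmetric and $\Gamma$ is bounded below. If the algorithm returns \textsc{yes}, then $\inf\phi^\Gamma\le u$. Hence it solves $\pvcsp(\Delta,\Gamma)$ if $\Gamma$ attains its optima.
\item[(b)] Suppose that for every $L$ there is a promise fractional polymorphism whose operations are symmetric within one common partition, with all blocks of size at least $L$. Then the algorithm solves $\pvcsp(\Delta,\Gamma)$, with no condition on $\Gamma$.
\end{itemize}
\end{theorem}

Part (a) is the new tractability result. Part (b) shows that nothing is lost relative to~\cite{VZ}. We prove the theorem after three lemmas. Put $H=2^{N^2}(4N)^N$ and $\eta=1/(4H)$.

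\begin{lemma}\label{lem:cut}
Given $a\in\Q^E$ with $\|a\|_\infty=1$, one can compute in polynomial time $p\in\Z^E$ such that $\|p\|_\infty\le H+1$, $p\cdot a>0$, and $p\cdot z=0$ for every $z\in\{0,1\}^E$ with $|a\cdot z|\le\eta$.
\end{lemma}

\begin{proof}
Simultaneous Diophantine approximation~\cite[Proposition~1.39]{LLL} finds in polynomial time an integer $1\le q\le H$ and $p\in\Z^E$ with $\|p-qa\|_\infty\le1/(4N)$. Then $p\cdot a\ge q|a|^2-1/4>0$. For $z$ as in the statement, the integer $p\cdot z$ has absolute value at most $q\eta+1/4<1$.
\end{proof}

\begin{lemma}\label{lem:sdp}
Given rational equations for a nonzero subspace $U\subseteq U_0$, one can in polynomial time either conclude correctly that \textup{(S3)} holds, or return a rational $a\in U$ with $\|a\|_\infty=1$ and $|a\cdot z|\le\eta$ for all $z\in S\cap U$.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the affine space of matrices in $\Sym(U)$ that have trace $1$ and are orthogonal to $\M(U)$. If (S3) fails, then separating $\M(U)$ from the open cone of matrices in $\Sym(U)$ that are positive definite on $U$ gives a positive semidefinite member of $\mathcal Y$. Its Frobenius norm is at most $1$. With $\delta=\eta^2/N^2$, the convex set
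\[
\{Y\in\mathcal Y: Y+\delta I\succeq0,\ \|Y\|_F\le2\}
\]
then contains a ball of radius $\delta$ relative to $\mathcal Y$. This set has a polynomial-time separation oracle, by symmetric Gaussian elimination. The ellipsoid method~\cite[Chapter~3]{GLS}, run in rational coordinates on $\mathcal Y$, either finds a rational point $Y$ in the set or shows that it contains no such ball. In the latter case (S3) holds.

Suppose that $Y$ is found. Let $P$ be the orthogonal projection onto $U$, and put $Y'=Y+\delta P$. Then $Y'=P(Y+\delta I)P$ is positive semidefinite, lies in $\Sym(U)$, and has trace at least $1$. Let $y\ge1/N$ be its largest diagonal entry, and let $a$ be the corresponding column divided by $y$. Then $a\in U$ and $\|a\|_\infty=1$. For $z\in S\cap U$ we have $z^\top Yz=0$, since $zz^\top\in\M(U)$. By the Cauchy--Schwarz inequality for $Y'$,
\[
(a\cdot z)^2\le\frac{z^\top Y'z}{y}\le\delta N^2=\eta^2.\qedhere
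\]
\end{proof}

The next lemma turns a stable subspace into a global distribution on histograms.

\begin{lemma}\label{lem:glue}
Let $U$ be stable. There are a nonnegative $\lambda\in U$ with $\sigma(\lambda)=1$ and constants $c,L_0>0$ with the following property. For every integer $L\ge L_0$, there is a distribution $q_L$ on $\{z\in U\cap\N^E:\sigma(z)=L\}$ such that
\[
\Pr_{z\sim q_L}[z_j=h]\le(1+e^{-cL})\Mult_{L,\lambda_j}(h)
\]
for every site $j$ and every histogram $h$.
\end{lemma}

\begin{proof}
Delete the inactive coordinates. All constants below may depend on $U$, but not on $L$. Take $M$ as in (S3). The vector $\lambda=\diag M\in U$ has positive entries, and we scale $M$ so that $\sigma(\lambda)=1$.

Let the columns of an $E\times d$ matrix $A$ be a basis of the lattice $\{z\in U\cap\Z^E:\sigma(z)=0\}$. By (S1), the set $Z_L=\{z\in U\cap\Z^E:\sigma(z)=L\}$ is nonempty. We write its points as
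\[
z=L\lambda+Ax,
\]
where $x=x(z)$ ranges over a coset of $\Z^d$ in $\R^d$. If $d=0$, then (S1) shows that every $\lambda_j$ is a unit vector, and $q_L$ can be the point mass at $L\lambda$. So let $d\ge1$.

\medskip\noindent\emph{Step 1: a global generating function.}
Regard $\M(U)$ as a subspace of $U\otimes U$. By (S2), there is a linear map $\psi\colon U\to\M(U)$ with $\diag\psi(z)=z$ for all $z$, and we can choose it with $\psi(\lambda)=M$. Define tensors $M_r\in U^{\otimes r}$ by
\[
M_1=\lambda,\qquad M_{r+1}=(\psi\otimes\mathrm{id}^{\otimes(r-1)})M_r.
\]
Their norms grow at most exponentially in $r$. Since $(\pi_j\otimes\pi_j)\psi(z)=\sum_tz_j(t)\,e_t\otimes e_t$, induction gives $\pi_j^{\otimes r}M_r=\sum_t\lambda_j(t)e_t^{\otimes r}$. Thus
\[
\Phi(\theta)=1+\sum_{r\ge1}\frac{\theta^{\otimes r}(M_r)}{r!}
\]
is an entire function of the linear functional $\theta\colon U\to\mathbb C$, and
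\begin{equation}\label{eq:local}
\Phi(z\mapsto\zeta\cdot z_j)=\sum_t\lambda_j(t)e^{\zeta_t}\qquad\text{for all }\zeta\in\mathbb C^{T_j}.
\end{equation}

For $\xi\in\mathbb C^d$, define $\theta_\xi$ by $\theta_\xi(\lambda)=0$ and $\theta_\xi(Ax)=\xi\cdot x$. Near the origin, $K(\xi)=\log\Phi(\theta_\xi)$ is analytic, and it is real at real points. We have $K(0)=0$ and $\nabla K(0)=0$. The Hessian $K''(0)$ is positive definite because $M_2=M$. By Taylor's theorem, there are constants $\alpha,\beta>0$ and a cube $Q=[-\rho,\rho]^d$ with $0<\rho<1$ such that, for all $\tau,\xi\in2Q$, the function $K$ is analytic at $\tau+\ii\xi$ and
\begin{equation}\label{eq:taylor}
\operatorname{Re}K(\tau+\ii\xi)\le K(\tau)-\alpha|\xi|^2,\qquad K(\tau)\le\beta|\tau|^2.
\end{equation}

Fix a smooth even function $\chi\colon\R^d\to[0,1]$ that equals $1$ on $Q$ and vanishes outside $2Q$. For $z\in Z_L$, put
\[
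w(z)=\frac1{(2\pi)^d}\int_{2Q}\chi(\xi)\,e^{LK(\ii\xi)-\ii\xi\cdot x(z)}\,d\xi.
\]
These numbers are real, by the symmetry $\xi\mapsto-\xi$. Fourier inversion gives the absolutely convergent series
\begin{equation}\label{eq:fourier}
\sum_{z\in Z_L}w(z)e^{\ii\xi\cdot x(z)}=\chi(\xi)e^{LK(\ii\xi)}\qquad\text{for }\xi\in[-\pi,\pi]^d,
\end{equation}
where the right-hand side is read as $0$ outside $2Q$. In particular, $w$ is a signed measure of total mass $1$.

\medskip\noindent\emph{Step 2: the negative part and the tails of $w$ are exponentially small.}
Fix $z$, write $x=x(z)$, and for $\tau\in Q$ put
\[
G(\tau)=\frac1{(2\pi)^d}\int_Qe^{LK(\tau+\ii\xi)-(\tau+\ii\xi)\cdot x}\,d\xi.
\]
This number is also real. By~\eqref{eq:taylor}, $w(z)=G(0)+O(e^{-\alpha\rho^2L})$. Shift the contour from $0$ to $\tau$, one coordinate at a time. By Cauchy's theorem, $G(\tau)-G(0)$ is a sum of $2d$ integrals over points $\tau'+\ii\xi$ with $\xi\in\partial Q$ and each $\tau'_k$ between $0$ and $\tau_k$. Using~\eqref{eq:taylor} again, we get
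\begin{equation}\label{eq:shift}
w(z)=G(\tau)+O(e^{-\alpha\rho^2L/2})\quad\text{if }\ \beta|\tau|^2-\tau'\cdot x/L\le\alpha\rho^2/2\ \text{ for all such }\tau'.
\end{equation}

Let $\nu>0$ be a small constant. Call $z$ \emph{near} if $\|x\|_\infty\le\nu L$, and \emph{far} otherwise. There are $O(L^d)$ near points.

Let $z$ be near. By the inverse function theorem, there is $\tau\in Q$ with $\nabla K(\tau)=x/L$ and $|\tau|=O(\nu)$. If $\nu$ is small enough,~\eqref{eq:shift} applies. After the substitution $\xi=y/\sqrt L$, the number $G(\tau)$ is a positive multiple of
\[
\int_{\sqrt LQ}\exp\Big(L\big(K(\tau+\ii y/\sqrt L)-K(\tau)\big)-\ii\sqrt L\,y\cdot\nabla K(\tau)\Big)\,dy.
\]
The integrand has modulus at most $e^{-\alpha|y|^2}$. For each $y$, it converges to $\exp(-y^\top K''(\tau)y/2)$ as $L\to\infty$, uniformly in $\tau$. The integrals of these Gaussians are bounded away from $0$. By dominated convergence, $G(\tau)>0$ for all near points once $L$ is large. Hence $w(z)\ge-e^{-\Omega(L)}$.

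Let $z$ be far, say $|x_k|>\nu L$. Fix a constant $0<s\le\rho$ with $\beta s^2\le\min(s\nu,\alpha\rho^2)/2$, and take $\tau=s\sgn(x_k)e_k$. Then $\tau'\cdot x\ge0$, so~\eqref{eq:shift} applies, and~\eqref{eq:taylor} gives $|G(\tau)|\le e^{-s\nu L/2}$. Hence $|w(z)|\le e^{-\Omega(L)}$, uniformly over far points. To sum this bound, note that the derivatives of order $r$ of $\chi(\xi)e^{LK(\ii\xi)}$ are $O(L^r)$. Integration by parts therefore gives $|w(z)|=O((L/\|x\|_\infty)^{2d+2})$. The geometric mean of the two bounds is $e^{-\Omega(L)}(L/\|x\|_\infty)^{d+1}$, whose sum over the far points is $e^{-\Omega(L)}$.

Let $w'(z)=\max(w(z),0)$ for near $z$, and $w'(z)=0$ for far $z$. We have shown that
\begin{equation}\label{eq:l1}
\sum_z|w(z)-w'(z)|\le e^{-\Omega(L)}.
\end{equation}

\medskip\noindent\emph{Step 3: the marginals of $w$.}
Fix a site $j$. For $\zeta\in\R^{T_j}$, put
\[
W(\zeta)=\sum_zw(z)e^{\ii\zeta\cdot z_j},\qquad\varphi(\zeta)=\sum_t\lambda_j(t)e^{\ii\zeta_t}.
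\]
The Fourier transform of $\Mult_{L,\lambda_j}$ is $\varphi^L$. The moduli of $W$, $\varphi$, and $W-\varphi^L$ are functions on the compact torus $\mathbb T=\R^{T_j}/(2\pi\Z^{T_j}+\R\mathbf 1)$. The map $\zeta\mapsto\xi=(\pi_jA)^\top\zeta$ induces a continuous homomorphism $\mathbb T\to\R^d/2\pi\Z^d$. It is injective: by (S1), $\pi_jA\Z^d$ contains every $e_t-e_{t'}$, so $\xi\in2\pi\Z^d$ implies $\zeta_t-\zeta_{t'}\in2\pi\Z$ for all $t,t'$.

Every point in a small open neighbourhood of $0$ in $\mathbb T$ has a representative $\zeta$ with $\zeta\cdot\lambda_j=0$ and $\xi\in Q$. For it, $\theta_\xi(z)=\zeta\cdot z_j$ on $U$. So~\eqref{eq:local} and~\eqref{eq:fourier} give $W(\zeta)=\varphi(\zeta)^L$ exactly.

Outside this neighbourhood, $|\varphi|$ is bounded away from $1$, because $\lambda_j$ has full support. By injectivity and compactness, $\xi$ is bounded away from $2\pi\Z^d$ there. Thus $|W(\zeta)|\le e^{-\Omega(L)}$ by~\eqref{eq:taylor} and~\eqref{eq:fourier}. Altogether, $\sup|W-\varphi^L|\le e^{-\Omega(L)}$, and the same bound holds for every Fourier coefficient of this difference. Together with~\eqref{eq:l1}, this gives $\gamma>0$ such that, for all large $L$ and all $j,h$,
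\begin{equation}\label{eq:additive}
\sum_{z:\,z_j=h}w'(z)\le\Mult_{L,\lambda_j}(h)+e^{-2\gamma L}.
\end{equation}

\medskip\noindent\emph{Step 4: truncation.}
Discard every near point $z$ for which $\Mult_{L,\lambda_j}(z_j)<e^{-\gamma L}$ at some site $j$. This includes all near points with a negative entry. By~\eqref{eq:additive}, each discarded point has $w'(z)\le2e^{-\gamma L}$, so the remaining mass is at least $1-e^{-\Omega(L)}$. Again by~\eqref{eq:additive}, the marginal of the remaining measure at each site $j$ is at most $(1+e^{-\gamma L})\Mult_{L,\lambda_j}$. Normalising this measure gives $q_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm maintains $S\subseteq U$. If (S1) fails at $(j,t)$, no $z\in S$ has $z_j(t)=1$. If (S2) fails, then $a\cdot z=0$ for all $z\in S$, because $S\subseteq\diag\M(U)$. In the third branch, $|a\cdot z|\le\eta$ for all $z\in S$. In every case $p$ vanishes on $S$, by Lemma~\ref{lem:cut} in the last two. So the answer is \textsc{yes} whenever $S\ne\emptyset$.

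In every case $p$ does not vanish on $U$, so at most $N$ equations are added. Their coefficients have $O(N^2)$ bits each, so the description of $U$ stays polynomial in size. Testing (S1) amounts to solving linear equations over $\Z$, which takes polynomial time~\cite{KB}. Testing (S2) is linear algebra. This proves the bound on the running time.

Now suppose that the answer is \textsc{yes}. The final subspace is stable, and we take $\lambda,c,L_0$, and $q_L$ from Lemma~\ref{lem:glue}.

Consider an operation $g$ that is symmetric within blocks $B_1,\dots,B_k$, and vectors $z^b\in U\cap\N^E$ with $\sigma(z^b)=|B_b|$. They define an assignment $s\colon V\to C$: let $s(x)$ be the value of $g$ on any row that has histogram $z^b_x$ in each block $B_b$. Let $j\in J$, and let $t^1,\dots,t^m\in T_j$ be any sequence that has histogram $z^b_j$ in each block $B_b$. By~\eqref{eq:marg},
\begin{equation}\label{eq:round}
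s(x^j)=g(t^1,\dots,t^m).
\end{equation}

(a) Adding a constant to all cost functions of both structures, and $|J|$ times that constant to $u$, preserves~\eqref{eq:fpol} and~\eqref{eq:cost}. We may therefore assume in the analysis that $\Gamma$ is nonnegative. Let $0<\eps\le c$ be so small that $\eps^{-1}\ln(1/\eps)\ge L_0$. Then every entry of an $\eps$-coarse shape is at least $L_0$.

Take an $\eps$-approximate promise fractional polymorphism from the hypothesis, and fix an $\eps$-coarse partition for each of its operations. Sample $g\sim\omega_O$. Then sample $z^b\sim q_{|B_b|}$ independently for the blocks of $g$, and form $s$. For fixed $g$ and $j$, the law of $(z_j^b)_b$ is at most
\[
\prod_b\big(1+e^{-c|B_b|}\big)\le e^\eps
\]
times $\prod_b\Mult_{|B_b|,\lambda_j}$. The latter is the law of the block histograms of $m$ independent samples $t^1,\dots,t^m$ from $\lambda_j$. The distribution of these samples does not depend on the partition. So~\eqref{eq:round}, nonnegativity, and~\eqref{eq:fpol} give
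\[
\Ex\,f_j^\Gamma(s(x^j))\le e^\eps\,\Ex_{t^1,\dots,t^m\sim\lambda_j}\,\Ex_g\,f_j^\Gamma(g(t^1,\dots,t^m))\le e^\eps\Big(\sum_t\lambda_j(t)f_j^\Delta(t)+\eps\Big).
\]
Sum over $j\in J$ and apply~\eqref{eq:cost} to $\lambda\ge0$. We obtain $\inf\phi^\Gamma\le e^\eps(u+|J|\eps)$. Letting $\eps\to0$ proves (a).

(b) Take a promise fractional polymorphism whose common blocks have size at least $L_0$. Fix any $z^b$ in the support of $q_{|B_b|}$ for each block, and let $s_g$ be the assignment defined by $g$ and these vectors. Average~\eqref{eq:fpol} over all sequences $t^1,\dots,t^m$ with block histograms $z^b_j$, and sum over $j$. By~\eqref{eq:round} and~\eqref{eq:cost},
\[
\Ex_g\,\phi^\Gamma(s_g)\le\sum_b\frac{\omega_I(B_b)}{|B_b|}\sum_{j\in J}\sum_tf_j^\Delta(t)z^b_j(t)\le\sum_b\omega_I(B_b)\,u=u.
\]
Hence some $s_g$ has cost at most $u$.
\end{proof}

\begin{remark}
The constant $c$ depends on the instance, which is why we need coarseness for every $\eps$. The polymorphisms and the distributions $q_L$ occur only in the analysis. As in~\cite{VZ}, the algorithm solves the decision problem and does not output an assignment.
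\end{remark}

\section{Sampling}

An \emph{efficient sampling algorithm}~\cite{BMV} for a valued structure $\Gamma_1$ takes $d$ and computes, in time polynomial in $d$, a finite structure $\Delta_d$ with a fractional homomorphism to $\Gamma_1$. It guarantees that an instance with at most $d$ variables meets its threshold in $\Delta_d$ if and only if it does so in $\Gamma_1$. Piecewise linear homogeneous structures have such algorithms~\cite{BMV}. The composition argument of~\cite{VZ} extends Theorem~\ref{thm:main}(a) to two infinite domains.

\begin{corollary}\label{cor:sampling}
Let $(\Gamma_1,\Gamma_2)$ be a coarsely symmetric template. Suppose that $\Gamma_1$ has an efficient sampling algorithm, and that $\Gamma_2$ is bounded below and attains its optima. Then $\pvcsp(\Gamma_1,\Gamma_2)$ is solvable in polynomial time.
\end{corollary}

\begin{proof}
Sample $h$ from the fractional homomorphism from $\Delta_d$ to $\Gamma_1$. Independently sample $g$ from an $\eps$-approximate promise fractional polymorphism of $(\Gamma_1,\Gamma_2)$. The operation $g(h(x_1),\dots,h(x_m))$ has every shape that $g$ has. Taking expectations first over $g$ and then over $h$ verifies~\eqref{eq:fpol} for it. So $(\Delta_d,\Gamma_2)$ is a coarsely symmetric template, and we can run Algorithm~\ref{alg} with $\Delta_{|V|}$.
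\end{proof}

\section{Optimality of the Hypotheses}

\begin{theorem}\label{thm:hard}
For every $\eps>0$ there is a finite template $(\Delta,\Gamma)$ with the following properties. The problem $\pvcsp(\Delta,\Gamma)$ is NP-hard. For every shape that is not $\eps$-coarse, the template has a promise fractional polymorphism all of whose operations have that shape.
\end{theorem}

We reduce from Label Cover. An instance is a bipartite graph with $n$ edges $(v,w,\pi)$, each carrying a map $\pi\colon\Sigma_1\to\Sigma_2$ between disjoint alphabets. Put $\Sigma=\Sigma_1\cup\Sigma_2$. A pair $(a,b)\in\Sigma^2$ \emph{satisfies} $\pi$ if $a\in\Sigma_1$ and $\pi(a)=b$. For every $\delta>0$ there are finite alphabets for which it is NP-hard to distinguish satisfiable instances from instances in which every labelling satisfies at most $\delta n$ edges~\cite{ALMSS,Raz}.

Our template combines an outer and an inner copy of Label Cover, and $\Gamma$ rewards satisfying either one. If a row contains few outer labels, an operation can guess one. If it contains many, one of them is rare, and some block is likely to contain it exactly once. This singles out a column, from which the operation copies the inner label.

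\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Choose an integer $r\ge3$ so large that
\begin{equation}\label{eq:r}
\sum_{L>r}e^{-\eps L/2}\le\eps,\qquad 1-\frac2r\ge e^{-\eps/4},\qquad
\Big\lfloor\frac{e^{\eps L/2}}{4L}\Big\rfloor\frac{e^{-\eps L/4}}{4L}\ge1\quad\text{for all }L>r.
\end{equation}
Take alphabets for some $\delta<1/(2r)$, and let $C=D=\Sigma^2$.

\medskip\noindent\emph{The template.}
In both structures, $\eq(x,y)$ is $0$ if $x_1=y_1$ and $+\infty$ otherwise. For all $\pi,\pi'\colon\Sigma_1\to\Sigma_2$ there is a ternary symbol $f_{\pi,\pi'}$. For its arguments $(x,y,z)$, the \emph{outer condition} is that $(x_1,z_1)$ satisfies $\pi$, and the \emph{inner condition} is that $(x_2,y_2)$ satisfies $\pi'$. In $\Delta$, the cost is $1-1/r$ if $x_1=y_1$ and both conditions hold, and $+\infty$ otherwise. In $\Gamma$, the cost is $0$ if at least one condition holds, and $1$ otherwise. The identity is a fractional homomorphism.

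\medskip\noindent\emph{Hardness.}
Given a Label Cover instance, take a variable for every ordered pair of vertices. Impose $\eq$ on any two variables with the same first vertex. For every ordered pair of edges $(v,w,\pi)$ and $(v',w',\pi')$, add the term
\[
f_{\pi,\pi'}\big((v,v'),(v,w'),(w,w')\big).
\]
Put $u=(1-1/r)n^2$. If a labelling $\ell$ satisfies all edges, then $(v,v')\mapsto(\ell(v),\ell(v'))$ has cost $u$ in $\Delta$.

Suppose instead that every labelling satisfies at most $\delta n$ edges, and consider an assignment of finite cost in $\Gamma$. Its first coordinates form a single labelling, so the outer condition holds in at most $\delta n^2$ terms. For each $v$, the second coordinates of the variables $(v,\cdot)$ form a labelling, so the inner condition also holds in at most $\delta n^2$ terms. The cost is at least $(1-2\delta)n^2>u$.

\medskip\noindent\emph{The operations.}
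Take a shape that is not $\eps$-coarse. If it has an entry $L\le r$, select that entry and put $k=1$. Otherwise, the first inequality in~\eqref{eq:r} shows that some $L>r$ occurs $k\ge e^{\eps L/2}$ times; select these entries. Our operations depend on only $m=kL$ fixed arguments. The other arguments fill the unselected blocks. Ignoring them does not affect~\eqref{eq:fpol}, because each cost function of $\Delta$ has only one finite value.

Partition the $m$ arguments uniformly at random into an ordered list of $k$ blocks of size $L$. Independently for every nonempty $X\subseteq\Sigma$, choose a uniformly random element $\kappa(X)\in X$. Define $g(x^1,\dots,x^m)$ as follows. Its first coordinate is $\kappa(\{x^1_1,\dots,x^m_1\})$. Call a position $i$ \emph{isolated} if no other position in its block has first coordinate $x^i_1$. If there is an isolated position, take the first block that contains one, and in it the isolated position $i$ with the least $x^i_1$, in a fixed order on $\Sigma$. The second coordinate of $g$ is then $x^i_2$. If there is no isolated position, it is a fixed label. This operation is symmetric within the blocks and preserves $\eq$.

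Consider $m$ columns $(x^i,y^i,z^i)\in\dom(f^\Delta_{\pi,\pi'})$. We must show that the output satisfies one of the two conditions with probability at least $1/r$. Let $X=\{x^1_1,\dots,x^m_1\}\subseteq\Sigma_1$. The first coordinates in the third row form the set $\pi(X)\subseteq\Sigma_2$. As $\kappa(X)$ and $\kappa(\pi(X))$ are independent, the outer condition holds with probability $1/|\pi(X)|$. This suffices when $|X|\le r$, and in particular when $L\le r$.

So let $|X|>r$. The first two rows have identical first coordinates. If there is an isolated position, then $g$ selects the same column in both rows, and the inner condition holds. We show that this happens with probability at least $1/2$. Some $a\in X$ occurs $n_a\le m/r$ times among the $x^i_1$.

If $n_a\le k/2$, then a fixed occurrence of $a$ shares its block with another one with probability at most $(n_a-1)(L-1)/(m-1)\le1/2$.

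If $n_a>k/2$, fill the first $\lfloor k/(4L)\rfloor$ blocks by drawing positions one at a time. There are at most $k/4$ draws. Whatever happened earlier, a draw gives an occurrence of $a$ with probability at least $(k/4)/m=1/(4L)$. It gives another label with probability at least $1-n_a/(m-k/4)\ge1-2/r$. Thus each of these blocks contains $a$ exactly once with conditional probability at least $e^{-\eps L/4}/(4L)$. By~\eqref{eq:r}, the probability that none of them does is at most $1/e<1/2$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:hard} together give an exact criterion.

\begin{corollary}\label{cor:shapes}
Assume $\mathrm P\ne\mathrm{NP}$. For a set $\mathcal S$ of shapes, the following are equivalent.
\begin{itemize}
\item[(i)] Every finite template that has, for each shape in $\mathcal S$, a promise fractional polymorphism supported on operations of that shape, has a PVCSP solvable in polynomial time.
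\item[(ii)] $\mathcal S$ contains an $\eps$-coarse shape for every $\eps>0$.
\end{itemize}
In particular, the shapes with $k(L)$ blocks of size $L$, for $L=1,2,\dots$, guarantee tractability if and only if $\liminf_{L\to\infty}(\log k(L))/L=0$.
\end{corollary}

A variant of the construction shows that both conditions on $\Gamma$ in Theorem~\ref{thm:main}(a) are needed.

\begin{proposition}\label{prop:infinite}
There are templates $(\Delta,\Gamma)$ and $(\Delta,\Gamma')$, with $\Delta$ finite, that have promise fractional polymorphisms supported on operations of shape $(L+1,L)$ for all $L\ge1$, and such that:
\begin{itemize}
\item[(i)] $\Gamma$ is bounded below and $\pvcsp(\Delta,\Gamma)$ is NP-hard;
\item[(ii)] it is NP-hard to distinguish $\min\phi^\Delta\le0$ from $\inf\phi^{\Gamma'}\ge1/4$.
\end{itemize}
\end{proposition}

\begin{proof}
Take alphabets for $\delta=1/4$. Define $\Delta$ as above, with $0$ in place of $1-1/r$, and add a binary symbol $\eq'$ that is identically $0$. The domain of $\Gamma$ is $\Sigma\times\Sigma\times\{0,1\}\times\N$. In $\Gamma$, the symbols $\eq$ and $\eq'$ are hard constraints: $\eq$ requires $x_1=y_1$ and $x_3=y_3$, and $\eq'$ requires $x_4=y_4$. Put
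\[
f^\Gamma_{\pi,\pi'}(x,y,z)=2^{-x_4}\big(\tfrac12-[\text{outer condition}]\big)+x_3\big(\tfrac12-[\text{inner condition}]\big).
\]
To obtain $\Gamma'$, multiply this value by $2^{x_4}$. In both cases $x\mapsto(x_1,x_2,0,0)$ is a fractional homomorphism.

Use the previous reduction with $u=0$, and impose $\eq'$ on all pairs of variables. A satisfiable Label Cover instance gives cost $0$ in $\Delta$. In the negative case, take an assignment of finite cost, and let $\ell$ be its common fourth coordinate. The first summands total at least $2^{-\ell}n^2/4$. For each fixed outer edge, $x_3$ is constant, so the second summands have a nonnegative total. The cost is therefore positive in $\Gamma$ and at least $1/4$ in $\Gamma'$.

Let $m=2L+1$, and choose blocks of sizes $L+1$ and $L$ uniformly at random. Define the first two coordinates of $g$ as before. Let the third indicate whether there is an isolated position, and let the fourth be $m$. Then $\eq$ and $\eq'$ are preserved. For columns in $\dom(f^\Delta_{\pi,\pi'})$, the inner condition holds whenever the first row has an isolated position. If $|X|=1$, the outer condition holds and the cost is negative. Otherwise some label occurs between $1$ and $L$ times, so at least one partition has an isolated position. The expected cost in $\Gamma$ is then at most $2^{-m}/2-2^{-m}/2=0$. In $\Gamma'$ it is multiplied by $2^m$, and so is again at most $0$.
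\end{proof}

\appendix

\section{The Combined BLP and AIP Relaxation}

The BLP polytope consists of the nonnegative vectors, on the variable and term sites, that satisfy~\eqref{eq:marg} and sum to $1$ on each site. The algorithm of~\cite{VZ} rejects if no point of this polytope has cost at most $u$. Otherwise it selects a face $F$: the whole polytope if some relative interior point has cost at most $u$, and the optimal face if not. It then considers the integer solutions of the same equations that vanish on all coordinates vanishing on $F$. These are the integer points of the affine hull of $F$. It accepts if one of them has cost at most $u$.

\begin{proposition}\label{prop:blp}
BLP+AIP solves the PVCSP of a finite template if and only if, for every $L\ge1$, there is a promise fractional polymorphism with uniform input weights whose operations are symmetric within one common partition into blocks of sizes $L+1$ and $L$.
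\end{proposition}

\begin{proof}
Sufficiency is the main theorem of~\cite{VZ}. For necessity, we adapt the argument for promise CSPs in~\cite{BGWZ}.

First, the algorithm accepts whenever there are a BLP solution $\lambda$ of cost at most $u$ and an integer solution $q$ whose support lies in that of $\lambda$. Indeed, $\lambda\in F$, since the optimal face is selected only when the optimum equals $u$. Hence $q$ lies in the affine hull of $F$. If the cost is constant on $F$, then $q$ has cost at most $u$. If not, the cost is unbounded below on the integer points of that affine hull.

Now take as variables all pairs of histograms over $D$ with totals $L+1$ and $L$. For each symbol $f$ and each pair $(h,h')$ of histograms over $\dom(f^\Delta)$ with these totals, form a term $j$ by applying $f$ to the coordinatewise marginals of $(h,h')$. Put
\[
c_j=\frac1{2L+1}\sum_t(h+h')(t)f^\Delta(t).
\]
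Assigning $(h+h')/(2L+1)$ to every variable and term gives a BLP solution. Assigning $h-h'$ gives an integer solution supported within it. So, for any positive integer multiplicities $w_j$ of the terms, the algorithm accepts the threshold $\sum_jw_jc_j$.

Let $\mathcal G$ be the finite set of assignments to $C$ that give every term a finite cost, and let $c_j(g)$ be the cost of term $j$ under $g$. Since the algorithm is correct, $\min_{g\in\mathcal G}\sum_jw_j(c_j(g)-c_j)\le0$. By scaling and continuity, this holds for all real $w\ge0$. The minimax theorem gives a distribution on $\mathcal G$ with $\Ex\,c_j(g)\le c_j$ for all $j$. An assignment is the same thing as an operation that is symmetric within the two blocks, and these inequalities are~\eqref{eq:fpol} with $\eps=0$.
\end{proof}

\section{The Basic SDP Relaxation}

In this appendix all domains and all costs are finite. The basic SDP has a unit vector $v_0$, vectors $v_{x,a}$ for $x\in V$ and $a\in D$, and for each term $j$ a distribution $\mu_j$ on assignments to its variables. For all variables $x,y$ of term $j$, it requires
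\[
\langle v_{x,a},v_{y,a'}\rangle=\mu_j(x=a,\,y=a'),\qquad\langle v_{x,a},v_0\rangle=\mu_j(x=a).
\]
The minimum of $\sum_j\Ex_{\mu_j}f_j^\Delta$ is denoted by $\sdp(\phi,\Delta)$. We use the robustness theorem of Raghavendra and Steurer~\cite{RS}: if these equations hold up to an additive error $\delta$, then
\[
\sdp(\phi,\Delta)\le\sum_j\Ex_{\mu_j}f_j^\Delta+O(\sqrt\delta)\,|J|,
\]
with a constant that depends only on $\Delta$. The proof below is a version of their dimension reduction.

\begin{proposition}\label{prop:sdp}
Let $(\Delta,\Gamma)$ be a finite template with finite costs. If $\min\phi^\Gamma\le\sdp(\phi,\Delta)$ for all $\phi$, then the template is coarsely symmetric.
\end{proposition}

\begin{proof}
Fix $\eps>0$. Split $[m]$ into $k$ blocks of size $L$, and let $\mathcal G$ be the set of operations $D^m\to C$ that are symmetric within them. For a symbol $f$ and a distribution $\mu$ on its tuples over $D$, put
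\[
\ell(g;f,\mu)=\Ex_{t^1,\dots,t^m\sim\mu}\,f^\Gamma(g(t^1,\dots,t^m))-\Ex_\mu f^\Delta,
\]
where the columns are independent. We claim that the following holds when $k$ is large, independently of $L$. For every finitely supported rational distribution on pairs $(f,\mu)$ with $\mu$ rational, some $g\in\mathcal G$ has $\Ex\,\ell(g;f,\mu)\le\eps/2$.

Take as variables the rows in $D^m$, identifying rows with equal block histograms. Draw $(f,\mu)$, draw $m$ columns from $\mu$, and apply $f$ to the rows. Listing the outcomes with multiplicities proportional to their probabilities defines a sum $\phi$. For a row $x$ and $a\in D$, let $p_b$ be the frequency of $a$ in block $b$, and let $p$ be its frequency in the whole row. Put $v_0=(1,0,\dots,0)$ and
\[
v_{x,a}=\Big(p,\ \sqrt{L/k}\,(p_1-p),\ \dots,\ \sqrt{L/k}\,(p_k-p)\Big).
\]
Let $x,y$ be the rows at positions $i,i'$ of a random term with given $(f,\mu)$. Then $\langle v_{x,a},v_{y,a'}\rangle$ is a product of two sample means plus the sample covariance of $k$ independent pairs of centred block counts divided by $\sqrt L$. These have fourth moments bounded uniformly in $L$. The expected distance of the inner product from $\mu(t_i=a,\,t_{i'}=a')$ is therefore $O(k^{-1/2})$. So is that of $\langle v_{x,a},v_0\rangle$ from $\mu(t_i=a)$.

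Put $\delta=k^{-1/4}$. By Markov's inequality, all these errors are at most $\delta$ outside an $O(\delta)$ fraction of the terms. Discarding those terms changes average costs by $O(\delta)$. If two positions $i,i'$ of a remaining term carry the same variable, their vectors coincide, and so $\mu(t_i\ne t_{i'})=O(\delta)$. Conditioning $\mu$ on equality at all such positions gives local distributions that satisfy the SDP equations up to $O(\delta)$. The robustness theorem and the hypothesis now give an assignment, that is, an operation $g\in\mathcal G$, with $\Ex\,\ell(g;f,\mu)\le O(\sqrt\delta)$. This proves the claim.

Fix such a $k$, and take $L$ with $(k+1)e^{-\eps L}\le\eps$. By the minimax theorem, compactness, and continuity in $\mu$, one distribution on $\mathcal G$ satisfies $\Ex_g\,\ell(g;f,\mu)\le\eps/2$ for all $(f,\mu)$. For large $m'$, apply $g$ to a uniformly random sequence of $m$ distinct arguments out of $m'$. For any fixed $m'$ columns, the selected sequence is within total variation distance $m^2/m'$ of independent samples from their empirical distribution. So~\eqref{eq:fpol} holds once $m'$ is large enough. The unused arguments form one more block, of size at least $L$, and the resulting shape is $\eps$-coarse.
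\end{proof}

Write $\alpha\Gamma$ for the structure obtained by multiplying all costs of $\Gamma$ by a rational $\alpha>0$. The problem $\pvcsp(\alpha\Gamma,\Gamma)$ is the decision form of approximating the optimum within the factor $\alpha$. We state the last result under the Unique Games Conjecture, a proof of which is announced in~\cite{UG}.

\begin{corollary}
Assume the Unique Games Conjecture, and let $(\alpha\Gamma,\Gamma)$ be a finite template with finite costs. If it is coarsely symmetric, then $\pvcsp(\alpha\Gamma,\Gamma)$ is solvable in polynomial time. Otherwise it is NP-hard.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:main}. In the other case, Proposition~\ref{prop:sdp} gives a sum over $\Gamma$ whose SDP value $c$ and optimum $s$, both divided by the number of terms, satisfy $\alpha c<s$. Since $(\alpha\Gamma,\Gamma)$ is a template, $s\le\alpha s$, and so $c<s$. Raghavendra's theorem~\cite{Rag} says that, for every small $\delta>0$, it is then NP-hard to distinguish average optimum at most $c+\delta$ from average optimum at least $s-\delta$. Choose $\delta$ with $\alpha(c+\delta)<s-\delta$. A rational number strictly between these two values, multiplied by the number of terms, serves as the threshold.
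\end{proof}

\end{document}
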